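\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bF}{\mathbf F}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bM}{\mathbf M}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Inc}{Inc}

\title{Antichains with finite duals and regular families\\ of forests: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H os, P\'alv\"olgyi, Tardif and Tardos proved that an antichain of core
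relational structures has a finite dual exactly when it is a regular family of
forests. The difficult part is to show that the antichain itself, and not just
its upward closure, is regular. We give a short, self-contained proof of the
whole theorem. Duals are obtained by identifying two vertices at a time, cycles
are excluded by the pigeonhole principle, and regularity follows from a single
gluing construction.
\end{abstract}

\section{Introduction}

Two families $\cO$ and $\cD$ of finite relational structures of a common type
form a \emph{duality pair} $(\cO,\cD)$ when they satisfy this condition:
\begin{quote}
Every structure either receives a homomorphism from a member of $\cO$ or has a
homomorphism to a member of $\cD$, and no structure does both.
\end{quote}
We then call $\cD$ a \emph{dual} of $\cO$. The remaining terminology is
collected in Sections~\ref{sec:prelim} and~\ref{sec:regular}.

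The pairs with both sides finite were described by Ne\v set\v ril and
Tardif~\cite{NT} and by Foniok, Ne\v set\v ril and Tardif~\cite{FNT}. Erd\H os,
Tardif and Tardos found infinite antichains with finite duals~\cite{ETT1}, and
related caterpillar dualities to regular languages~\cite{ETT2}. Erd\H os,
P\'alv\"olgyi, Tardif and Tardos~\cite{EPTT} then proved the general result:
\emph{an antichain of cores has a finite dual if and only if it is a regular
family of forests.} Their proof has three parts. Duals are constructed first for
trees and then, through admissible families of components, for forests. Cycles
are excluded by the density theorem of~\cite{NT}. Finally, the cores of the
minimal members of a regular family are shown to form a regular family. This is
the longest part. It rebuilds a homomorphism piece by piece while making sure
that it never becomes a retraction.

For families of trees, other constructions of duals were given by Hubi\v cka and
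Ne\v set\v ril~\cite{HN}, using Fra\"\i ss\'e limits, and by Pujol~\cite{P}, for
edge-colored oriented graphs. The later work closest to the third part is that
of ten Cate, Dalmau, Funk and Lutz~\cite{CDFL} on weakly most-general fitting
queries, which include the critical structures of Section~\ref{sec:antichain} as
a special case. They characterize these queries by \emph{frontiers}, finite
families that cover everything strictly below a given structure
(see~\cite{NT,CD}), and they construct a tree automaton that recognizes
encodings of those of bounded degree.

The proof given here treats all types and uses nothing beyond the basic facts on
cores. It needs no density theorem, frontiers or automata, and it makes no
distinction between connected and disconnected forests. The main simplification
is Proposition~\ref{prop:glue}, which replaces the third part. It cuts a forest
at one vertex and does not look inside either half. Ideas borrowed from earlier
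work are credited where they occur.

After the definitions, Section~\ref{sec:duals} shows that regular families of
forests have finite duals. In Section~\ref{sec:antichain} we show that an
antichain of cores with a finite dual is the family of critical structures of
that dual, and that these are forests. This reduces the main result,
Theorem~\ref{th:main}, to the regularity of that family, which is proved in
Section~\ref{sec:critical}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Relational structures}

We fix a \emph{type}, that is, finitely many relation symbols with positive
arities. A \emph{structure} $\bA$ has a finite, possibly empty, vertex set
$V(\bA)$ and a relation $R(\bA)\subseteq V(\bA)^r$ for each symbol $R$ of arity
$r$. Members of families are taken up to isomorphism. A \emph{hyperedge} is a
tuple of some $R(\bA)$, tagged with the symbol $R$.

The bipartite multigraph $\Inc(\bA)$ has the vertices of $\bA$ on one side and
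the hyperedges on the other. A hyperedge $(x_1,\dots,x_r)$ is incident with $r$
edges, the $i$th of which goes to $x_i$. We call $\bA$ a \emph{forest} if
$\Inc(\bA)$ has no cycle, where two parallel edges count as a cycle. In
particular, no vertex occurs twice in a hyperedge of a forest. A \emph{tree} is
a nonempty connected forest.

\subsection{Homomorphisms}

A \emph{homomorphism} $h:\bB\to\bA$ is a map $V(\bB)\to V(\bA)$ that sends each
$R(\bB)$ into $R(\bA)$. The notation $\bB\to\bA$ means that there is one. A
\emph{section} of $h$ is a homomorphism $s:\bA\to\bB$ such that $h\circ s$ is
the identity.

A structure is a \emph{core} if all its endomorphisms are automorphisms. For
every $\bB$ there is, up to isomorphism, a unique core $\bA$ with
$\bA\to\bB\to\bA$, called the core of $\bB$. A member $\bM$ of a family $\cO$ is
\emph{minimal} if $\bT\to\bM$ implies $\bM\to\bT$ for all $\bT\in\cO$. An
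\emph{antichain} is a family with no homomorphism between distinct members. A
structure is \emph{$\cO$-free} if no member of $\cO$ has a homomorphism to it.

\section{Regular families}\label{sec:regular}

A \emph{rooted forest} is a forest with one distinguished vertex, its root,
which we omit from the notation. For rooted forests $\bX$ and $\bY$, let
$[\bX+\bY]$ be the unrooted forest formed from disjoint copies of the two by
identifying their roots. We regard $\bX$ and $\bY$ as substructures of it. The
only hyperedges they can share are unary ones at the root.

\begin{definition}[\cite{EPTT}]
Given a family $\cO$ of forests, write $\bX\sim_\cO\bX'$ if
\[
[\bX+\bY]\in\cO\iff[\bX'+\bY]\in\cO
\qquad\text{for every rooted forest }\bY.
\]
The family $\cO$ is \emph{regular} if this equivalence relation on rooted
forests has finitely many classes.
\end{definition}

\section{Duals by identification of vertices}\label{sec:duals}

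Let $\cO$ be a family of forests. For a vertex $b$ of a structure $\bB$, let
$\tau(b)$ be the set of $\sim_\cO$-classes of those rooted forests that have a
homomorphism to $\bB$ sending the root to $b$. Invariants of this kind, and the
exchange of a subtree for an equivalent one, are used in both~\cite{EPTT}
and~\cite{HN}. We apply them to just two vertices, so that one exchange is
enough.

\begin{lemma}\label{lem:identify}
Let $b,b'$ be distinct vertices of an $\cO$-free structure $\bB$ with
$\tau(b)=\tau(b')$. Then the structure $\bB'$ obtained by identifying $b$ and
$b'$ is $\cO$-free.
\end{lemma}

\begin{proof}
A \emph{labeling} of a forest $\bF$ assigns vertices of $\bB$ to the edges of
$\Inc(\bF)$ subject to two rules.
\begin{itemize}
\item At a hyperedge with symbol $R$, the labels, read in order, form a tuple of
$R(\bB)$.
\item At a vertex, the labels are either all equal or form the set $\{b,b'\}$.
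In the second case the vertex is \emph{split}.
\end{itemize}
A homomorphism $\bF\to\bB'$ yields a labeling: lift the image of each hyperedge
to $\bB$. A labeling with no split vertex yields a homomorphism $\bF\to\bB$,
with isolated vertices sent to $b$.

Suppose that $\bB'$ is not $\cO$-free. Among all labelings of members of $\cO$,
take one with the fewest split vertices, say a labeling of $\bF$. It has a split
vertex, since $\bB$ is $\cO$-free. Fix a vertex $u$ in a component containing
one, and let $x$ be a split vertex of that component farthest from $u$. By the
symmetry between $b$ and $b'$, we may assume that the edge leading from $x$
towards $u$, if $x\ne u$, has label $b$.

Let $\bX$ consist of $x$ and everything reached from $x$ by a path of
$\Inc(\bF)$ whose first edge has label $b'$. Let $\bY$ consist of $x$ and the
rest of $\bF$. Rooting both at $x$, we have $\bF=[\bX+\bY]$. The other vertices
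of $\bX$ are farther from $u$ than $x$ is, so they are not split. The labels
therefore define a homomorphism $\bX\to\bB$ sending $x$ to $b'$.

Since $\tau(b)=\tau(b')$, some $\bX'\sim_\cO\bX$ has a homomorphism to $\bB$
sending its root to $b$. Then $[\bX'+\bY]\in\cO$. Label $\bX'$ by this
homomorphism and keep the labels on $\bY$. All labels at $x$ are now $b$, and no
new split vertex has appeared. This contradicts the choice of the labeling.
\end{proof}

\begin{theorem}\label{th:dual}
Let $\cO$ be a regular family of forests, and let $k$ be the number of classes
of $\sim_\cO$. Then the $\cO$-free structures with at most $2^k$ vertices form a
finite dual of $\cO$.
\end{theorem}

\begin{proof}
A structure that maps to an $\cO$-free structure is $\cO$-free. Conversely, let
$\bA$ be $\cO$-free, and take an $\cO$-free $\bB$ with $\bA\to\bB$ and as few
vertices as possible. By Lemma~\ref{lem:identify}, $\tau$ is injective on
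$V(\bB)$, so $|V(\bB)|\le 2^k$.
\end{proof}

\section{Antichains and critical structures}\label{sec:antichain}

Let $\cD$ be a finite family of structures. A \emph{coloring} of a structure is
a homomorphism from it to a member of $\cD$.

\begin{definition}
A structure $\bA$ is \emph{critical} (for $\cD$) if it is not colorable and
every homomorphism from a non-colorable structure to $\bA$ has a section.
\end{definition}

The idea of expressing minimality through sections is taken
from~\cite[Section~6]{EPTT}.

\begin{lemma}\label{lem:minimal}
If $(\cO,\cD)$ is a duality pair, then the critical structures are exactly the
cores of the minimal members of $\cO$.
\end{lemma}

\begin{proof}
Let $\bA$ be the core of a minimal member $\bM$. It is not colorable, as
$\bM\to\bA$. Let $h:\bB\to\bA$ with $\bB$ not colorable. Some $\bT\in\cO$ maps
to $\bB$, and hence to $\bM$. By minimality $\bM\to\bT$, so there is a
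homomorphism $g:\bA\to\bB$. Now $h\circ g$ is an automorphism of $\bA$, and
$g\circ(h\circ g)^{-1}$ is a section of $h$.

Conversely, let $\bA$ be critical. Each of its endomorphisms has a section and
so, by finiteness, is an automorphism. Thus $\bA$ is a core. Some $\bT\in\cO$
maps to $\bA$, and for every such $\bT$ a section gives $\bA\to\bT$. Hence such
a $\bT$ is minimal in $\cO$ and has core $\bA$.
\end{proof}

The next proof replaces the arcs of a tournament by copies of a structure. This
is the arrow construction familiar from density arguments such as those
of~\cite{NT}.

\begin{lemma}\label{lem:forest}
Every critical structure is a forest.
\end{lemma}

\begin{proof}
Suppose that $\bA$ is critical and that $\Inc(\bA)$ has a cycle
\[
v,\ e_1,\ x_1,\ e_2,\ \dots,\ x_{m-1},\ e_m,\ v\qquad(m\ge1),
\]
where the $e_t$ are hyperedges. The last edge of the cycle corresponds to one
occurrence of $v$ in $e_m$. Form $\bA'$ by replacing this occurrence with a new
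vertex $v'$. As $\bA$ is not colorable, no coloring of $\bA'$ gives $v$ and $v'$
the same color.

Choose $n\ge2$ greater than $|V(\bD)|$ for all $\bD\in\cD$. Build $\bB$ from
vertices $z_1,\dots,z_n$ by attaching, for each $i<j$, a copy of $\bA'$ with
$v=z_i$ and $v'=z_j$, the copies being otherwise disjoint. A coloring of $\bB$
would give the $z_i$ distinct colors, so there is none. Hence the natural
homomorphism $\bB\to\bA$, which sends every $z_i$ to $v$, has a section $s$.

Each $s(e_t)$ is the hyperedge corresponding to $e_t$ in some copy of $\bA'$.
The hyperedges $s(e_t)$ and $s(e_{t+1})$ share the vertex $s(x_t)$, which lies
in only one copy because $x_t\ne v$. So all the $s(e_t)$ lie in one copy, say
that of the pair $i<j$. The first edge of the cycle now gives $s(v)=z_i$ and the
last gives $s(v)=z_j$, a contradiction.
\end{proof}

\begin{theorem}[Erd\H os, P\'alv\"olgyi, Tardif and Tardos~\cite{EPTT}]
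\label{th:main}
Let $\cO$ be an antichain of cores. There is a finite family $\cD$ such that
$(\cO,\cD)$ is a duality pair if and only if $\cO$ is a regular family of
forests.
\end{theorem}

One ingredient is still missing. We state it here and prove it in
Section~\ref{sec:critical}.

\begin{theorem}\label{th:critical}
For every finite family $\cD$, the critical structures form a regular family of
forests.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main} from Theorem~\ref{th:critical}]
A regular family of forests has a finite dual by Theorem~\ref{th:dual}.
Conversely, let $\cD$ be a finite dual of $\cO$. Each member of $\cO$ is minimal
and is its own core. By Lemma~\ref{lem:minimal}, $\cO$ is the family of critical
structures for $\cD$, and Theorem~\ref{th:critical} applies.
\end{proof}

The technical theorem on which the original proof rests becomes a consequence.

\begin{corollary}[\cite{EPTT}]
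If $\cO$ is a regular family of forests, then so is the family of cores of its
minimal members.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:dual}, Lemma~\ref{lem:minimal} and
Theorem~\ref{th:critical} in turn.
\end{proof}

We also recover the fact that, in Theorem~\ref{th:main}, trees correspond to
duals with one member. If $\cO$ consists of trees, the disjoint union of the
members of a finite dual is $\cO$-free and so is a dual by itself. If $|\cD|=1$,
a critical structure has a non-colorable component. The inclusion of this
component has a section, so it is the whole structure.

\section{The family of critical structures is regular}\label{sec:critical}

We keep the finite family $\cD$ fixed. Our aim is to decide whether $[\bX+\bY]$
is critical from $\bY$ and a bounded amount of information about $\bX$.

\begin{definition}
Let $\bX$ be a forest with root $v$. A \emph{test} for $\bX$ is a triple
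$(h,P,Q)$, where $h:\bS\to\bX$ is a homomorphism from an arbitrary structure,
$h^{-1}(v)$ is the disjoint union of the possibly empty sets $P$ and $Q$, and no
section of $h$ sends $v$ into $P$.

The \emph{profile} of the test is the set of triples $(\bD,U,W)$, with
$\bD\in\cD$ and $U,W\subseteq V(\bD)$, for which there is a map
$f:V(\bS)\setminus Q\to V(\bD)$ such that
\begin{itemize}
\item $f(P)\subseteq U$, and
\item every extension of $f$ to $V(\bS)$ that sends $Q$ into $W$ is a
homomorphism $\bS\to\bD$.
\end{itemize}
Two profiles \emph{match} if one contains some $(\bD,U,W)$ and the other
contains $(\bD,W,U)$.
\end{definition}

In other words, $\bS$ chooses colors from $U$ for the vertices in $P$ and
accepts any colors from $W$ on the vertices in $Q$. The vertices in $P$ play the
part of the ``safe points'' of~\cite{EPTT}. Although there are infinitely many
tests, all profiles are subsets of one finite set that depends only on $\cD$.

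The structure $\bJ$ in the following proof is a form of the composition used in
split decompositions of graphs~\cite{C}. It does at a single vertex what the
frontier constructions of~\cite{NT,CD} do throughout a tree.

\begin{prop}\label{prop:glue}
Let $\bA=[\bX+\bY]$, where $\bX$ and $\bY$ share no hyperedge. The following are
equivalent.
\begin{itemize}
\item[(i)] Whenever a homomorphism $\bB\to\bA$ has no section, $\bB$ is
colorable.
\item[(ii)] The profile of every test for $\bX$ matches the profile of every
test for $\bY$.
\end{itemize}
\end{prop}

\begin{proof}
Let $v$ be the common root.

(ii)$\Rightarrow$(i). Suppose that $g:\bB\to\bA$ has no section. Let $\bS$
consist of the vertices and hyperedges of $\bB$ that $g$ sends to vertices and
hyperedges of $\bX$, and let $h:\bS\to\bX$ be the restriction of $g$. Define
$h':\bS'\to\bY$ in the same way. Then $\bB$ is the union of $\bS$ and $\bS'$,
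whose vertex sets meet in $g^{-1}(v)$. Put
\[
Q=\{s(v)\mid s\text{ is a section of }h\},\qquad P=g^{-1}(v)\setminus Q.
\]
A section of $h'$ sending $v$ into $Q$ would combine with a section of $h$ to
give a section of $g$. Thus $(h,P,Q)$ is a test for $\bX$ and $(h',Q,P)$ is a
test for $\bY$.

By (ii), their profiles contain triples $(\bD,U,W)$ and $(\bD,W,U)$,
respectively. Let $f$ and $f'$ be maps witnessing this. Their domains
$V(\bS)\setminus Q$ and $V(\bS')\setminus P$ partition $V(\bB)$. The map
$f\cup f'$ is a homomorphism on $\bS$ because $f'(Q)\subseteq W$, and on $\bS'$
because $f(P)\subseteq U$. It is therefore a coloring of $\bB$.

(i)$\Rightarrow$(ii). Take tests $(h,P,Q)$ for $\bX$ and $(h',P',Q')$ for $\bY$,
where the domains $\bS$ of $h$ and $\bS'$ of $h'$ are disjoint. As $\bX$ is a
forest, a hyperedge of $\bS$ has at most one entry in $Q$. The same holds for
$\bS'$ and $Q'$. Form $\bJ$ from the disjoint union of $\bS$ and $\bS'$ as
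follows.
\begin{itemize}
\item Replace each hyperedge of $\bS$ that has an entry in $Q$ by all the
hyperedges obtained by changing that entry to a vertex of $P'$.
\item Replace each hyperedge of $\bS'$ that has an entry in $Q'$ by all the
hyperedges obtained by changing that entry to a vertex of $P$.
\item Delete the vertices in $Q\cup Q'$.
\end{itemize}
All vertices of $P,Q,P',Q'$ are mapped to $v$, so $h$ and $h'$ together define a
homomorphism $\bJ\to\bA$.

Suppose that it has a section $s$. Then $s(v)\in P\cup P'$, and by symmetry we
may assume $s(v)\in P$. Thus $s$ maps $V(\bX)$ into $V(\bS)$. Let $e$ be a
hyperedge of $\bX$. Since $e$ is not in $\bY$, the hyperedge $s(e)$ of $\bJ$
originates in $\bS$. It has no entry in $P'$, so it is an unchanged hyperedge of
$\bS$. Hence $s$ restricts to a section of $h$ that sends $v$ into $P$, contrary
to the definition of a test.

So there is no section, and (i) provides a coloring $c:\bJ\to\bD$. Put $U=c(P)$
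and $W=c(P')$. Let $f$ be the restriction of $c$ to $V(\bS)\setminus Q$, and let
$\bar f$ be any extension of $f$ to $V(\bS)$ with $\bar f(Q)\subseteq W$.
Consider a hyperedge $e$ of $\bS$. If $e$ avoids $Q$, it belongs to $\bJ$ and
$\bar f(e)=c(e)$. If $e$ has an entry $q\in Q$, choose $p'\in P'$ with
$c(p')=\bar f(q)$. Then $\bar f(e)$ is the image under $c$ of the hyperedge of
$\bJ$ obtained by changing $q$ to $p'$. In both cases $\bar f(e)$ is a hyperedge
of $\bD$. This puts $(\bD,U,W)$ in the first profile, and by symmetry
$(\bD,W,U)$ is in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:critical}]
Let $\cO$ be the family of critical structures. It consists of forests by
Lemma~\ref{lem:forest}. For a rooted forest $\bX$, record
\begin{itemize}
\item[(a)] the set of unary relation symbols that hold at its root;
\item[(b)] the set of pairs $(\bD,d)$ such that $\bD\in\cD$ and some
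homomorphism $\bX\to\bD$ sends the root to $d$;
\item[(c)] the set of profiles of its tests.
\end{itemize}
There are only finitely many possible records. It is therefore enough to show
that $\bX\sim_\cO\bX'$ whenever $\bX$ and $\bX'$ have the same record.

Let $\bY$ be a rooted forest. Deleting the unary hyperedges listed in (a) from
the root of $\bY$ changes neither $[\bX+\bY]$ nor $[\bX'+\bY]$. So we may assume
that $\bY$ shares no hyperedge with $\bX$ or with $\bX'$. The forest $[\bX+\bY]$
is critical exactly when it is not colorable and satisfies condition~(i) of
Proposition~\ref{prop:glue}. The first requirement says that the sets (b) of
$\bX$ and $\bY$ are disjoint. By the proposition, the second depends only on
their sets (c). Neither is affected when $\bX$ is replaced by $\bX'$, so
$[\bX+\bY]\in\cO$ if and only if $[\bX'+\bY]\in\cO$.
\end{proof}

\end{document}
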